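\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{euscript}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\opoly}[2]{\EuScript{P\!}_o(^{#1}{#2})}
\newcommand{\Meas}[1]{\EuScript{M}(#1)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Geometry of Spaces of Orthogonally Additive Polynomials
on Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We consider the orthogonally additive polynomials of a fixed even degree
on an arbitrary Banach lattice, with the supremum norm. We find the extreme
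points of the unit ball and all the surjective isometries between two such
spaces. Each isometry is a lattice isometry composed with an explicit
involution, so that the Banach space determines the Banach lattice. This
extends theorems of Boyd, Ryan and Snigireva for $C(K)$. We then show that
the conclusion is stable: for $\eps$ below an absolute constant, an
isomorphism of distortion $1+\eps$ yields a lattice isomorphism of
distortion $1+O(\eps)$. We also obtain an Amir--Cambern theorem for the
norm $\|x^+\|_\infty+\|x^-\|_\infty$ on $C(K)$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} Orthogonally additive polynomial; Banach
lattice; Extreme point; Isometry; Banach--Stone theorem; Amir--Cambern
theorem.}
\footnotetext{{\bf MSC(2020):} 46G25; 46B42; 46B04; 46B03; 46E15.}}

\section{Introduction}

An $n$-homogeneous polynomial on a Banach lattice $E$ is called
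\emph{orthogonally additive} when it is additive on pairs of disjoint
vectors. The space $\opoly{n}{E}$ of these polynomials was identified by
Sundaresan \cite{Sund} for $E=\ell_p$ and $E=L_p$. P\'erez-Garc\'ia and
Villanueva \cite{PV} and Benyamini, Lassalle and Llavona \cite{BLL}
represented its elements by measures when $E=C(K)$. Bu and Buskes
\cite{BB} proved that $\opoly{n}{E}$ is always a dual Banach lattice in
the regular norm, and that this norm is the supremum norm when $n$ is odd.

Boyd, Ryan and Snigireva \cite{BRS} showed that even degrees behave
differently. For $E=C(K)$ and $n$ even, they identified the supremum norm
with the norm $\max\{\|\mu^+\|,\|\mu^-\|\}$ on the space $\Meas{K}$ of
regular Borel signed measures. They proved that the extreme points of the
unit ball are the measures $\pm\delta_t$ and $\delta_s-\delta_t$, $s\ne t$.
From this they deduced a Banach--Stone theorem for the predual norm
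$\|x^+\|_\infty+\|x^-\|_\infty$ on $C(K)$, which amounts to a description
of the weak$^*$ continuous isometries of $\opoly{n}{C(K)}$. That theorem
is related to the work of Gy\H{o}ry and Moln\'ar \cite{GM}, Cabello
S\'anchez \cite{Cabello} and Gonz\'alez and Uspenskij \cite{GU} on diameter
preserving maps. Kandi\'c and Roelands \cite{KR} have recently proved a
Banach--Stone theorem for Hilbert's metric on vector lattices with a strong
unit. All of these results concern spaces of continuous functions. For
general normed lattices, Abramovich \cite{Abr} showed that a surjective
isometry which is assumed to be positive is a lattice isomorphism.

In this paper we remove both the restriction to $C(K)$ and the assumption
of weak$^*$ continuity. We work with the two norms
\begin{equation}\label{e:norms}
\|x\|_0=\max\{\|x^+\|,\|x^-\|\}\,,\qquad \|x\|_d=\|x^+\|+\|x^-\|
\end{equation}
on an arbitrary Banach lattice. On $\ell_p$ they go back to Bynum
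\cite{Bynum}. For even $n$, the supremum norm on $\opoly{n}{E}$ is the
norm $\|\cdot\|_0$ built from the regular norm. We describe the extreme
points for $\|\cdot\|_0$ in Theorem~\ref{t:extreme}.

Our first main result, Theorem~\ref{t:iso}, determines the surjective
isometries for $\|\cdot\|_0$ between any two Banach lattices. Each of them
factors uniquely as a lattice isometry composed with an explicit
involution, which we call a reflection. Hence, for even $n$, the Banach
space $\opoly{n}{E}$ determines its own lattice structure. If $E$ is an
order continuous function space that is $n$-convex with constant one, then
it also determines $E$. Both statements are false for odd $n$. The proof
makes no use of extreme points. It rests on an inequality which shows that
an isometry maps the positive cone into a single orthant.

Our second main result, Theorem~\ref{t:stable}, is in the spirit of the
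theorem of Amir \cite{Amir} and Cambern \cite{Cambern}. There are absolute
constants $\eps_0>0$ and $\kappa$ such that, for even $n$ and
$\eps\le\eps_0$, an isomorphism of distortion $1+\eps$ between
$\opoly{n}{E}$ and $\opoly{n}{F}$ gives rise to a lattice isomorphism of
distortion at most $1+\kappa\eps$. The linear rate is optimal. We do not
find the best value of $\eps_0$, and our argument does not give numerical
values for the constants. We end by showing that the Banach--Stone theorem
of \cite{BRS} is also stable (Theorem~\ref{t:CK}).

\subsection*{Preliminaries}

All spaces are real, and we refer to \cite{AB,MN} for the theory of Banach
lattices. We write $B_X$ for the closed unit ball of a Banach lattice $X$
and $B_X^+$ for its positive part. The norm is \emph{strictly monotone} if
$\|x\|<\|y\|$ whenever $0\le x\le y$ and $x\ne y$. A \emph{dual Banach
lattice} is one that is lattice isometric to the dual of a Banach lattice.
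Isometries are linear and surjective, and the \emph{distortion} of an
isomorphism $T$ is $\|T\|\,\|T^{-1}\|$.

In any vector lattice the band projections are the idempotents $\pi$ with
$0\le\pi\le I$. They leave every ideal invariant and commute with each
other. The operators $s=2\pi-I$ on $X$ form an abelian group $G(X)$, and
they satisfy $|sx|=|x|$.

We need two facts about polynomials. First, $\opoly{n}{E}$ is a dual
Banach lattice under the regular norm $\|P\|_r=\|\,|P|\,\|_\infty$
\cite[Theorem 5.4]{BB}. Second, let $x\ge0$ in $E$ and identify the ideal
generated by $x$ with a space $C(K)$, so that $x$ becomes the function
$1$. Then for each $P\in\opoly{n}{E}$ there is $\mu\in\Meas{K}$ with
\begin{equation}\label{e:rep}
P(y)=\int_K y^n\,d\mu\quad\bigl(y\in C(K)\bigr)\,,\qquad
|P|(x)=|\mu|(K)\,.
\end{equation}
The first formula is from \cite{PV,BLL}. For the second, see
Proposition~3 and the proof of Theorem~2 in \cite{BRS}.

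\section{The supremum norm on $\opoly{n}{E}$}

Let $X$ be a Banach lattice. Since $x\mapsto\|x^+\|$ is sublinear, the
formulas (\ref{e:norms}) define norms on $X$. They agree with the given
norm on the positive cone, and $\|x\|_0\le\|x\|\le\|x\|_d\le2\|x\|_0$. We
speak of \emph{$0$-isometries}, \emph{$0$-distortion} and so on when the
first norm is used on both spaces, and similarly for the second.

Our first two propositions extend Theorems 3 and 5 of \cite{BRS}. For
$E=L_p$, the first of them is due to Sundaresan \cite{Sund}.

\begin{proposition}\label{p:norm}
Let $E$ be a Banach lattice and let $n$ be even. Then
$$
\|P\|_\infty=\max\{\|P^+\|_r,\|P^-\|_r\}
\qquad\text{for every }P\in\opoly{n}{E}\,.
$$
\end{proposition}

\begin{proof}
For $x\ge0$, (\ref{e:rep}) gives
$$
P^+(x)=\mu^+(K)=\sup\Bigl\{\int_K g\,d\mu: g\in C(K),\ 0\le g\le1\Bigr\}
=\sup\{P(y):0\le y\le x\}\,.
$$
As $n$ is even, every $Q\in\opoly{n}{E}$ satisfies
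$Q(y)=Q(y^+)+Q(y^-)=Q(|y|)$. Hence the supremum of $P$ over $B_E$ equals
the supremum of $P^+$ over $B_E^+$, which is $\|P^+\|_r$. Now apply the
same argument to $-P$.
\end{proof}

\begin{proposition}\label{p:dual}
The unit ball of $(X,\|\cdot\|_0)$ is $B_X^+-B_X^+$. The dual norm of
$\|\cdot\|_0$ is the norm $\|\cdot\|_d$ on $X^*$, and the dual norm of
$\|\cdot\|_d$ is the norm $\|\cdot\|_0$ on $X^*$.
\end{proposition}

\begin{proof}
If $x=a-b$ with $a,b\ge0$, then $x^+\le a$ and $x^-\le b$. This gives the
first statement. The unit ball for $\|\cdot\|_d$ is the convex hull of
$B_X^+\cup(-B_X^+)$. Both dual norms are now read off from the formula
$\sup\{f(x):x\in B_X^+\}=\|f^+\|$.
\end{proof}

In view of Proposition~\ref{p:norm}, any theorem about $\|\cdot\|_0$ on
dual Banach lattices applies to the supremum norm in even degrees.

\section{Extreme points in $\opoly{n}{E}$}

\begin{theorem}\label{t:extreme}
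Let $X$ be a Banach lattice. A vector $x$ is an extreme point of the unit
ball of $(X,\|\cdot\|_0)$ if and only if
\begin{itemize}
\item[(a)] $x^+$ and $x^-$ are extreme points of $B_X^+$, and
\item[(b)] the only $u\ge0$ for which $x^++u$ and $x^-+u$ both lie in
$B_X^+$ is $u=0$.
\end{itemize}
In particular, with $X=(\opoly{n}{E},\|\cdot\|_r)$ and $n$ even, these
conditions characterise the extreme points for the supremum norm.
\end{theorem}

\begin{proof}
Let $x$ be extreme. If $x^+\pm y\in B_X^+$, or if $x^-\pm y\in B_X^+$,
then $x\pm y\in B_X^+-B_X^+$ and so $y=0$. If $u$ is as in (b), then
$x+u=(x^++u)-x^-$ and $x-u=x^+-(x^-+u)$ lie in the ball, so $u=0$.

Conversely, assume (a) and (b), and let $x=\frac12(y+z)$ with
$\|y\|_0,\|z\|_0\le1$. The vectors $a=\frac12(y^++z^+)$ and
$b=\frac12(y^-+z^-)$ belong to $B_X^+$ and $a-b=x$. Thus $a=x^++u$ and
$b=x^-+u$, where $u=a\wedge b$. By (b) we have $u=0$, and then (a) gives
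$y^\pm=z^\pm=x^\pm$.
\end{proof}

\begin{corollary}
If $X\ne\{0\}$ has a strictly monotone norm, then the extreme points of
the unit ball for $\|\cdot\|_0$ are the vectors $x\neq0$ such that each
of $x^+$, $x^-$ is either $0$ or an extreme point of $B_X$.
\end{corollary}

\begin{proof}
The origin is an extreme point of $B_X^+$, and any other extreme point $a$
of $B_X^+$ has norm one. So, given (a), condition (b) holds exactly when
$x\ne0$. It remains to see that such an $a$ is extreme in $B_X$. If
$a=\frac12(y+z)$ with $y,z\in B_X$, then $a\le\frac12(|y|+|z|)$, and
equality holds by strict monotonicity. Hence $|y|=|z|=a$, which forces
$y=z=a$.
\end{proof}

For $X=\Meas{K}$ we recover the list in \cite[Theorem 7]{BRS}. For
$E=L_p$ with $n$ even and $n<p<\infty$, the extreme polynomials are
$P(x)=\int\xi x^n$, where $\xi\neq0$ and each of $\xi^+$, $\xi^-$ has norm
$0$ or $1$ in $L_{p/(p-n)}$.

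\section{The isometries of $\opoly{n}{E}$}

\subsection{Reflections}

Suppose that $X=X_1\oplus X_2$ is a sum of two complementary bands, either
of which may be zero, and put $J(x_1+x_2)=x_1-x_2$. Let $N$ be an operator
on $X$ such that
\begin{equation}\label{e:N}
N\ge0\,,\qquad NX_1\subset X_2\,,\qquad NX_2\subset X_1\,,\qquad N^2=0\,.
\end{equation}
Then $JN=-NJ$, so the operator
\begin{equation}\label{e:S}
S=J(I+N)=(I-N)J
\end{equation}
satisfies $S^2=I$.

\begin{definition}
An operator $S$ given by (\ref{e:N}) and (\ref{e:S}) is a
\emph{reflection} of $X$ if, for all positive $a\in X_1$ and $b\in X_2$,
\begin{gather}
\|a+b\|=\max\{\|a+Nb\|,\|b+Na\|\}\,,\tag{R1}\\
\max\{\|a\vee Nb\|,\|b\vee Na\|\}\le\max\{\|a\|,\|b\|\}\,.\tag{R2}
\end{gather}
\end{definition}

\begin{proposition}\label{p:refl}
An operator $S$ given by (\ref{e:N}) and (\ref{e:S}) is a $0$-isometry if
and only if it is a reflection.
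\end{proposition}

\begin{proof}
Condition (R1) says precisely that $\|Sx\|_0=\|x\|_0$ for $x\ge0$, so we
may assume that it holds. Let $x=x_1+x_2$ be arbitrary. The components of
$y=(Sx)^+$ are $y_1=(x_1+Nx_2)^+$ and $y_2=(x_2+Nx_1)^-$. We have
$|y_1-x_1^+|\le N|x_2|$ and $|y_2-x_2^-|\le N|x_1|$. Since $N^2=0$, it
follows that $Ny_1=Nx_1^+$ and $Ny_2=Nx_2^-$. Therefore
\begin{equation}\label{e:y}
y_1+Ny_2=(x_1+Nx_2^+)\vee Nx_2^-\,,\qquad
y_2+Ny_1=(Nx_1^--x_2)\vee Nx_1^+\,,
\end{equation}
and by (R1), $\|y\|$ is the larger of the norms of these two vectors.

For $x=a-b$, the vectors in (\ref{e:y}) are $a\vee Nb$ and $b\vee Na$,
while $\|x\|_0=\max\{\|a\|,\|b\|\}$. So (R2) is necessary. Conversely, if
(R2) holds, then
\begin{align*}
\|y_1+Ny_2\|&\le\max\{\|x_1^++Nx_2^+\|,\|x_2^-\|\}\le\|x\|_0\,,\\
\|y_2+Ny_1\|&\le\max\{\|x_2^-+Nx_1^-\|,\|x_1^+\|\}\le\|x\|_0\,,
\end{align*}
where we have applied (R1) to $x^+$ and $x^-$. Thus
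$\|(Sx)^+\|\le\|x\|_0$. Replacing $x$ by $-x$, we see that $S$ is a
contraction for $\|\cdot\|_0$. As $S^2=I$, it is an isometry.
\end{proof}

\begin{example}\label{x:atom}
The operators $\pm I$ are reflections, and the negative of a reflection is
a reflection. If $X$ is an AL-space and $e$ is an atom of norm one, take
$X_1=\R e$, $Ne=0$ and $Nb=\|b\|e$ for positive $b\in X_2$. This gives a
reflection $S_e$, with $S_ee=e$ and $S_eb=\|b\|e-b$.
\end{example}

\begin{example}
Reflections with $N\ne0$ also occur in the absence of atoms. Let $Z$ be
any Banach lattice and let $\Phi\colon Z\to L_\infty[0,1]$ be a positive
contraction. Give $X=L_\infty[0,1]\oplus Z$ the lattice norm
$$
\|(w,z)\|=\max\bigl\{\|\,|w|+\Phi|z|\,\|_\infty,\ \|z\|\bigr\}\,.
$$
Then $S(w,z)=(w+\Phi z,-z)$ is a reflection.
\end{example}

\subsection{A Banach--Stone theorem for Banach lattices}

The next lemma is the key to both of our main results.

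\begin{lemma}\label{l:orthant}
Let $X$, $Y$ be Banach lattices and let $T\colon X\to Y$ be an isomorphism
of $0$-distortion at most $1+\eps$. Then for all $x,x'\ge0$,
$$
\|(Tx)^+\wedge(Tx')^-\|\le\eps\,\bigl(\|Tx\|_0+\|Tx'\|_0\bigr)\,.
$$
\end{lemma}

\begin{proof}
Put $y=Tx$, $z=Tx'$, $u=y^+\wedge z^-$ and $v=y^-+z^+$. Then $u$ and $v$
are disjoint. The Hahn--Banach theorem, applied to the sublinear function
$w\mapsto\|w^+\|$, gives $g\in B_{Y^*}^+$ with
$g(u-v)=\|(u-v)^+\|=\|u\|$. Necessarily $g(u)=\|u\|$ and
$g(y^-)=g(z^+)=0$.

Let $f=T^*g$ and write $g=g_1+g_2$, where $T^*g_1=f^+$ and $T^*g_2=-f^-$.
By Proposition~\ref{p:dual},
$$
\|g_1\|_d+\|g_2\|_d\le\|T^{-1}\|\,\bigl(\|f^+\|+\|f^-\|\bigr)
=\|T^{-1}\|\,\|f\|_d\le(1+\eps)\|g\|\,.
$$
On the other hand, $\|g\|\le\|g_1^+\|+\|g_2^+\|$. Hence
$\|g_1^-\|+\|g_2^-\|\le\eps$.

Since $g_1(z)=f^+(x')\ge0$, we have
$g_1(z^-)\le g_1(z^+)=-g_2(z^+)\le\|g_2^-\|\,\|z^+\|$. As $0\le u\le z^-$,
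this gives
$$
g_1(u)=g_1(z^-)-g_1(z^--u)
\le\|g_2^-\|\,\|z^+\|+\|g_1^-\|\,\|z^-\|\le\eps\|z\|_0\,.
$$
In the same way, $g_2(y)=-f^-(x)\le0$ gives
$g_2(y^+)\le g_2(y^-)=-g_1(y^-)\le\|g_1^-\|\,\|y^-\|$, and so
$g_2(u)\le\eps\|y\|_0$. Adding the two estimates completes the proof.
\end{proof}

The following fact is well known and follows from $(I+R)^k\ge kR$. We give
a proof that avoids iteration, because we shall use it again in a
non-Archimedean setting.

\begin{lemma}\label{l:growth}
Let $R$ be a positive operator on a normed lattice such that
$\|u+Ru\|\le\|u\|$ for every $u\ge0$. Then $R=0$.
\end{lemma}

\begin{proof}
Let $x\ge0$ with $\|x\|\le1$, and put $w=Rx$ and $r=\|w\|$. Write $w=rv$
with $v\ge0$, and let $u=x+2v$. Since $Ru\ge w$, we have
$\|u+w\|\le\|u\|$. Taking norms in the identity $(2+r)u=2(u+w)+rx$, we
obtain $r\|u\|\le r$. But $ru\ge2w$, so $r\|u\|\ge2r$. Therefore $r=0$.
\end{proof}

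\begin{theorem}\label{t:iso}
Let $X$ and $Y$ be Banach lattices. A map $T\colon X\to Y$ is a
$0$-isometry if and only if
$$
T=US\,,
$$
where $U\colon X\to Y$ is a lattice isometry and $S$ is a reflection of
$X$. The factorisation is unique.
\end{theorem}

\begin{proof}
Every such product is a $0$-isometry, by Proposition~\ref{p:refl}. Now let
$T$ be a $0$-isometry.

\medskip
Step 1. \emph{The bands.} By Lemma~\ref{l:orthant},
\begin{equation}\label{e:orthant}
(Tx)^+\wedge(Tx')^-=0\qquad\text{for all }x,x'\ge0\,.
\end{equation}
So the ideal $Y_1$ generated by $\{(Tx)^+:x\ge0\}$ is disjoint from the
ideal $Y_2$ generated by $\{(Tx)^-:x\ge0\}$. Their sum contains $Tx$ for
every $x\ge0$, and hence is all of $Y$. Thus $Y=Y_1\oplus Y_2$ is a band
decomposition, and for $x\ge0$ the components of $Tx$ are $(Tx)^+$ and
$-(Tx)^-$. The same argument for $T^{-1}$ gives $X=X_1\oplus X_2$. With
respect to these decompositions,
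$$
T=\begin{pmatrix}A_{11}&A_{12}\\-A_{21}&-A_{22}\end{pmatrix},\qquad
T^{-1}=\begin{pmatrix}B_{11}&B_{12}\\-B_{21}&-B_{22}\end{pmatrix},
$$
where all the $A_{ij}$ and $B_{ij}$ are positive. For positive $x\in X_j$,
the vector $A_{ij}x$ is $(Tx)^+$ or $(Tx)^-$, so $\|A_{ij}x\|\le\|x\|$.
The same holds for the $B_{ij}$.

\medskip
Step 2. \emph{The diagonal.} For $\{i,j\}=\{1,2\}$, the equation
$T^{-1}T=I$ gives
$$
B_{ii}A_{ii}=I+B_{ij}A_{ji}\,,\qquad B_{ii}A_{ij}=B_{ij}A_{jj}\,.
$$
By Lemma~\ref{l:growth}, $B_{ij}A_{ji}=0$ and $B_{ii}A_{ii}=I$. By
symmetry, $A_{ii}B_{ii}=I$. So $A_{ii}$ and its inverse are positive
contractions, and $A_{ii}$ is a lattice isometry of $X_i$ onto $Y_i$. Let
$U=A_{11}\oplus A_{22}$. This is a lattice isomorphism of $X$ onto $Y$.

Define $N$ on $X_j$ to be $B_{ii}A_{ij}=B_{ij}A_{jj}$. On $X_i$ we have
$$
N^2=(B_{ij}A_{jj})(B_{jj}A_{ji})=B_{ij}A_{ji}=0\,.
$$
Thus (\ref{e:N}) holds, and $S=U^{-1}T$ equals $J(I+N)$.

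\medskip
Step 3. \emph{The norm.} Let $x\ge0$. Then $(Sx)^+\in X_1$ and
$(Sx)^-\in X_2$, and $U$ is isometric on each of these bands. Hence
$\|Sx\|_0=\|USx\|_0=\|Tx\|_0=\|x\|$. Since $U=TS$, it follows that
$$
\|Ux\|=\|TSx\|_0=\|Sx\|_0=\|x\|\,.
$$
So $U$ is a lattice isometry.

\medskip
Step 4. \emph{Conclusion.} Now $S=U^{-1}T$ is a $0$-isometry, and so it is
a reflection by Proposition~\ref{p:refl}. For uniqueness, let $T=US$ be any
factorisation of the stated kind. For $x\ge0$, the vectors $(Tx)^\pm$ are
the images under $U$ of the two components of $x+Nx$, and $(T^{-1}Ux)^\pm$
are these components themselves. So the bands belonging to $S$, and their
images under $U$, are those found in Step~1. It follows that
$U=A_{11}\oplus A_{22}$.
\end{proof}

\begin{corollary}\label{c:poly}
Let $E$, $F$ be Banach lattices and let $m$, $n$ be even. Every isometry of
$\opoly{m}{E}$ onto $\opoly{n}{F}$ for the supremum norms is a reflection
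followed by a lattice isometry. In particular, these spaces are isometric
for the supremum norms if and only if they are lattice isometric for the
regular norms.
\end{corollary}

\subsection{Some applications}

In many spaces there are very few reflections.

\begin{proposition}\label{p:strict}
Let $X$ have a strictly monotone norm and let $S\ne\pm I$ be a reflection
of $X$. Then $X$ is an AL-space and $S=\pm S_e$ for some atom $e$ of norm
one.
\end{proposition}

\begin{proof}
Both $X_1$ and $X_2$ are non-zero, so (R1) and strict monotonicity show
that $N\ne0$. Replacing $S$ by $-S$ if necessary, we may assume that
$Nb_0\ne0$ for some positive unit vector $b_0\in X_2$. By (R2) and strict
monotonicity, $Nb_0\le a$ for every positive unit vector $a\in X_1$. So
$X_1$ does not contain two disjoint non-zero vectors, and $X_1=\R e$ for an
atom $e$ of norm one. From $N^2b_0=0$ we get $Ne=0$. Now (R1) reads
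$$
\|te+b\|=\max\{t+\|Nb\|,\|b\|\}\qquad(t\ge0,\ 0\le b\in X_2)\,.
$$
The left side equals $\|b\|$ at $t=0$ and is strictly increasing in $t$.
Hence $Nb=\|b\|e$ and $\|te+b\|=t+\|b\|$. Since $N$ is linear, the norm is
additive on the positive cone, and $S=S_e$.
\end{proof}

Let $n$ be even. The isometries of $\opoly{n}{C(K)}$ onto
$\opoly{n}{C(L)}$ are therefore the maps $\pm U$ and $\pm US_{\delta_t}$,
where $U\colon\Meas{K}\to\Meas{L}$ is a lattice isometry and $t$ is any
point of $K$. The weak$^*$ continuous ones are the transposes of the maps
in \cite[Theorem 8]{BRS}, and for these $t$ has to be isolated. For
$n<p<\infty$, every isometry of $\opoly{n}{L_p}$ is, up to sign, a lattice
isometry of $L_{p/(p-n)}$. This includes the case $p=2n$, in which the
regular norm is Hilbertian.

Next we recover $E$ itself. For the terminology, see
\cite[Sections 1.b and 1.d]{LT}.

\begin{corollary}\label{c:Kothe}
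Let $n$ be even and let $E$, $F$ be order continuous K\"othe function
spaces that are $n$-convex with constant one. Then $\opoly{n}{E}$ and
$\opoly{n}{F}$ are isometric for the supremum norms if and only if $E$ and
$F$ are lattice isometric.
\end{corollary}

\begin{proof}
Only the forward implication needs proof. The concavification
$E_{(n)}=\{f:|f|^{1/n}\in E\}$, with the norm $\|\,|f|^{1/n}\|^n$, is an
order continuous Banach lattice. By \cite{BLL}, the formula
$P(x)=\varphi(x^n)$ gives a linear bijection between $E_{(n)}^*$ and
$\opoly{n}{E}$. It is positive in both directions and preserves the norm
of positive elements, so it is a lattice isometry for the regular norm. By
Corollary~\ref{c:poly}, $E_{(n)}^*$ and $F_{(n)}^*$ are lattice isometric.

An order continuous Banach lattice $Z$ is an order dense ideal in the
lattice of order continuous functionals on $Z^*$. Being closed, it is the
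largest ideal there on which the norm is order continuous. So $Z$ is
determined by the Banach lattice $Z^*$. Hence $E_{(n)}$ and $F_{(n)}$ are
lattice isometric, and so are their $n$-convexifications $E$ and $F$.
\end{proof}

Corollaries \ref{c:poly} and \ref{c:Kothe} fail for every odd $n$, since
$\opoly{n}{\ell_{2n}}=\ell_2$ and $\opoly{n}{L_{2n}[0,1]}=L_2[0,1]$ are
isometric but not lattice isomorphic.

Finally, Proposition~\ref{p:dual} and Theorem~\ref{t:iso} determine the
isometries for the norm $\|\cdot\|_d$.

\begin{corollary}
An isomorphism $T\colon X\to Y$ between Banach lattices is a $d$-isometry
if and only if $T^*=US$, where $S$ is a reflection of $Y^*$ and
$U\colon Y^*\to X^*$ is a lattice isometry.
\end{corollary}

Thus $(X,\|\cdot\|_d)$ determines the Banach lattice $X^*$. It need not
determine $X$. Indeed, on $c$ the norm $\|x\|_d$ is the diameter of
$\{0,x_1,x_2,\dots\}$, and so
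$x\mapsto(\ell,\ell-x_1,\ell-x_2,\dots)$, where $\ell=\lim x_j$, is a
$d$-isometry of $c$ onto $c_0$.

\section{Isomorphisms with small distortion}

To prove that Theorem~\ref{t:iso} is stable, we first run its proof modulo
errors of order $\eps$. We then remove the errors by averaging over the
groups $G(X)$ and $G(Y)$. Averaging of this kind is familiar from the
perturbation theory of amenable algebras \cite{Johnson,RT}. The stability
of band preserving operators, which is closely related, was studied by
Oikhberg and Tradacete \cite{OT}.

\subsection{Averages and negligible sequences}

Band projections on a dual lattice need not be weak$^*$ continuous, so
some care is needed in forming averages.

\begin{lemma}\label{l:mean}
Let $Y$ be a dual Banach lattice and $G$ an abelian group. There is a
positive, linear, translation invariant map $\Av$ from the bounded
functions $\Phi\colon G\to Y$ into $Y$ such that $\Av$ fixes constants,
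$\|\Av\Phi\|\le\sup_g\|\Phi(g)\|$, and $\Av(\pi\Phi)=\pi\Av\Phi$ for every
band projection $\pi$ on $Y$.
\end{lemma}

\begin{proof}
Let $Y^\times$ be the band of order continuous functionals in $Y^*$. It
contains the predual, so the canonical map $j\colon Y\to(Y^\times)^*$
preserves norms. A dual Banach lattice is perfect, by Nakano's theorem
\cite[Theorem 1.71]{AB}. That is, $j$ is a lattice isomorphism onto the
band of order continuous functionals on $Y^\times$. Let $\Pi$ be the
projection onto this band and let $m$ be an invariant mean on $G$. Define
$$
\xi_\Phi(f)=m(f\circ\Phi)\quad(f\in Y^\times)\,,\qquad
\Av\Phi=j^{-1}\Pi\,\xi_\Phi\,.
$$
Only the last property needs comment. The operator
$\hat\pi=(\pi^*|_{Y^\times})^*$ is a band projection on $(Y^\times)^*$, so
it commutes with $\Pi$. Moreover, $\hat\pi j=j\pi$ and
$\xi_{\pi\Phi}=\hat\pi\xi_\Phi$.
\end{proof}

For the rest of this subsection we fix positive numbers $\eps_k\to0$,
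non-zero dual Banach lattices $X_k$, $Y_k$, and isomorphisms
$T_k\colon X_k\to Y_k$ satisfying $\|T_k\|\le1$ and
$\|T_k^{-1}\|\le1+\eps_k$ for the norms $\|\cdot\|_0$. A sequence of
numbers, vectors or operators is \emph{negligible} if its norms are
$O(\eps_k)$.

Let $\cX$ be the vector lattice of bounded sequences $(x_k)$, $x_k\in X_k$,
modulo the ideal of negligible sequences. We write $[x_k]$ for the class of
$(x_k)$. Define $\cY$ in the same way, and let $\cR$ be the corresponding
quotient for real sequences. Then $\cR$ is also a commutative algebra in
which products of positive elements are positive. The space $\cX$ is an
$\cR$-module, and each of its order ideals is a submodule. For $x=[x_k]$
put
$$
\|x\|=\bigl[\|x_k\|\bigr]\in\cR\,.
$$
This $\cR$-valued norm satisfies the triangle inequality and vanishes only
at $0$. Also, $\|rx\|=|r|\,\|x\|$ for $r\in\cR$, and $|x|\le|y|$ implies
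$\|x\|\le\|y\|$. A bounded sequence of operators \emph{induces} an operator
on the quotients.

We shall often use the following remark.
\begin{itemize}
\item[($*$)] If $\phi_k\ge0$ are bounded functions and $(\phi_k(g_k))$ is
negligible for every choice of the points $g_k$, then $(\sup\phi_k)$ is
negligible.
\end{itemize}
To see this, choose $g_k$ with $\phi_k(g_k)\ge\frac12\sup\phi_k$. In
particular, a bounded sequence of operators induces zero if and only if it
is negligible.

\begin{lemma}\label{l:quot}
The operator $T\colon\cX\to\cY$ induced by $(T_k)$ has the form $T=US$.
Here $U$ is a lattice isomorphism of $\cX$ onto $\cY$ with $\|Ux\|=\|x\|$,
and $S$ is given by (\ref{e:N}) and (\ref{e:S}) for a band decomposition
$\cX=\cX_1\oplus\cX_2$.
\end{lemma}

\begin{proof}
The operator $T$ is bijective and $\|Tx\|_0=\|x\|_0$ in $\cR$.
Lemma~\ref{l:orthant}, applied to positive representatives, shows that
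(\ref{e:orthant}) holds exactly for both $T$ and $T^{-1}$. Apart from
these facts, Steps 1--3 in the proof of Theorem~\ref{t:iso} use only
identities valid in every vector lattice, the properties of the norm listed
above, and Lemma~\ref{l:growth} on the four bands.

The proof of Lemma~\ref{l:growth} applies without change on such a band,
provided that each positive $w$ in the band can be written as $\|w\|v$ with
$v$ positive and in the same band. Let $w=[w_k]$ with $w_k\ge0$, and put
$v_k=w_k/\|w_k\|$, or $v_k=0$ if $w_k=0$. Then $w=\|w\|\,[v_k]$. Since the
band and its complement are submodules, we may take $v$ to be the component
of $[v_k]$ in the band.
\end{proof}

\begin{lemma}\label{l:average}
Let $G_k$ be abelian groups, let $\Phi_k\colon G_k\to Y_k$ be uniformly
bounded, and let $y,v\in\cY$. If $|[\Phi_k(g_k)]-y|\le v$ for every choice
of $g_k\in G_k$, then $|[\Av\Phi_k]-y|\le v$.
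\end{lemma}

\begin{proof}
Let $y=[y_k]$, $v=[v_k]$ and $h_k(g)=(|\Phi_k(g)-y_k|-v_k)^+$. By ($*$),
the sequence $(\sup_g\|h_k(g)\|)$ is negligible, and hence so is
$(\Av h_k)$. As $\Av$ is positive, $|\Av\Phi_k-y_k|\le v_k+\Av h_k$.
\end{proof}

\subsection{The stability theorem}

We recall some facts about a Dedekind complete Banach lattice $Y$
\cite[Section 3.1]{MN}. A bounded operator $D$ that commutes with all band
projections belongs to the centre of $Y$, and $|Dy|\le\|D\|\,|y|$. The
centre is isometrically isomorphic, as an algebra, to a space $C(\Omega)$,
and its idempotents are the band projections. Consequently, if $D$ is
central and $\|D^2-D\|\le\eta<\frac14$, then $D$ is within $2\eta$ of a
band projection. Distinct band projections are at distance one.

\begin{theorem}\label{t:stable}
There are absolute constants $\eps_0>0$ and $\kappa$ with the following
property. Let $X$ and $Y$ be dual Banach lattices, let
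$0\le\eps\le\eps_0$, and suppose that there is an isomorphism of $X$ onto
$Y$ of $0$-distortion at most $1+\eps$. Then there is a lattice isomorphism
$V$ of $X$ onto $Y$ with
$$
\|V\|\,\|V^{-1}\|\le1+\kappa\eps\,.
$$
\end{theorem}

\begin{proof}
Suppose not. Then for each $k$ there are $\eps_k\le1/k$ and
$T_k\colon X_k\to Y_k$, normalised as above, such that no lattice
isomorphism of $X_k$ onto $Y_k$ has distortion at most $1+k\eps_k$. By
Theorem~\ref{t:iso}, $\eps_k>0$. Write $T=US$ as in Lemma~\ref{l:quot}.

\medskip
Step 1. \emph{Transferring band projections.} For a band projection $\pi$
on $X_k$, define
$$
D_k(\pi)y=\Av_{t\in G(Y_k)}\,\bigl(t\,T_k\pi T_k^{-1}\,t\,y\bigr)
\qquad(y\in Y_k)\,.
$$
These operators are uniformly bounded. By Lemma~\ref{l:mean} they commute
with $G(Y_k)$, and so they are central.

Fix any sequence $(\pi_k)$ of band projections on the $X_k$. It induces a
band projection $\pi$ on $\cX$. Let $D$ be the operator induced by
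$(D_k(\pi_k))$. We claim that $D=U\pi U^{-1}$. Since $\pi$ commutes with
$J$ and $0\le N\pi N\le N^2=0$, we have
$$
S\pi S=(I-N)\pi(I+N)=\pi+\pi N-N\pi\,.
$$
Let $t$ be induced by a sequence $t_k\in G(Y_k)$. Then $s=U^{-1}tU$ belongs
to $G(\cX)$ and so commutes with $\pi$. For $x\in\cX$ we get
$$
|t\,T\pi T^{-1}\,t\,Ux-U\pi x|=U|s(\pi N-N\pi)sx|\le2UN|x|\,.
$$
By Lemma~\ref{l:average}, the operator $H=U^{-1}DU-\pi$ satisfies
$|Hx|\le2N|x|$. As the $D_k(\pi_k)$ are central, we also have
$|Hx|\le c|x|$ for a real constant $c$. If $x$ lies in $\cX_1$ or $\cX_2$,
then $N|x|$ is disjoint from $x$, and so $Hx=0$. This proves the claim.

In particular $D^2=D$. Hence the distance from $D_k(\pi_k)$ to the set of
band projections is negligible. For each $k$ and each band projection $\pi$
on $X_k$, choose a band projection $\theta_k(\pi)$ on $Y_k$ whose distance
from $D_k(\pi)$ is within $\eps_k$ of the infimum. Then, for every sequence
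$(\pi_k)$,
\begin{equation}\label{e:theta}
(\theta_k(\pi_k))\quad\text{induces}\quad U\pi U^{-1}\,.
\end{equation}
By (\ref{e:theta}) and ($*$), the suprema over $\pi,\pi'$ of
$$
\|\theta_k(\pi\pi')-\theta_k(\pi)\theta_k(\pi')\|
\quad\text{and}\quad
\|\theta_k(I-\pi)-(I-\theta_k(\pi))\|
$$
form negligible sequences. These norms take only the values $0$ and $1$.
So, after discarding finitely many $k$, each $\theta_k$ is a homomorphism
of Boolean algebras. The formula $\hat\theta_k(2\pi-I)=2\theta_k(\pi)-I$
then defines a group homomorphism of $G(X_k)$ into $G(Y_k)$.

\medskip
Step 2. \emph{An intertwining operator.} Define
$$
W_kx=\Av_{s\in G(X_k)}\,\bigl(\hat\theta_k(s)\,T_k\,s\,x\bigr)
\qquad(x\in X_k)\,.
$$
By Lemma~\ref{l:mean}, $\hat\theta_k(s)W_ks=W_k$ for all $s\in G(X_k)$.
Equivalently,
\begin{equation}\label{e:inter}
W_k\pi=\theta_k(\pi)W_k
\qquad\text{for every band projection $\pi$ on $X_k$.}
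\end{equation}
We claim that $(W_k)$ induces $W=UJ$. If $s_k\in G(X_k)$ induce $s$, then
by (\ref{e:theta}) the operators $\hat\theta_k(s_k)T_ks_k$ induce
$$
UsSs=UJ+UsJNs\,.
$$
By Lemma~\ref{l:average}, the operator $H'=U^{-1}W-J$ satisfies
$|H'x|\le N|x|$. By (\ref{e:theta}) and (\ref{e:inter}), $H'$ commutes with
every induced band projection on $\cX$.

Let $x$ lie in $\cX_1$ or $\cX_2$, and write $|x|=[a_k]$ and $N|x|=[b_k]$
with $a_k,b_k\ge0$. The sequence $(a_k\wedge b_k)$ is negligible. Let
$\pi_k$ be the projection onto the band generated by $(a_k-b_k)^+$. Both
$(I-\pi_k)a_k$ and $\pi_kb_k$ are dominated by $a_k\wedge b_k$, so
$\pi x=x$ and $\pi N|x|=0$. Therefore $|H'x|=\pi|H'x|\le\pi N|x|=0$, and
the claim follows.

Thus $W$ is surjective and $\|Wx\|=\|x\|$. By ($*$), the numbers
$$
\sup\bigl\{\bigl|\,\|W_kx\|-1\bigr|:\|x\|=1\bigr\}
$$
form a negligible sequence. In particular, $W_k$ has closed range for large
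$k$. If this range were proper for infinitely many $k$, we could choose
unit vectors $y_k$ at distance at least $\frac12$ from it for those $k$,
and $[y_k]$ would not be in the range of $W$. So there is a constant $c'$
such that, for all large $k$, the operator $W_k$ is invertible and
$\|W_k\|\,\|W_k^{-1}\|\le1+c'\eps_k$.

\medskip
Step 3. \emph{The lattice isomorphism.} Fix such a $k$, with $k>c'$. Let
$x,x'\ge0$ in $X_k$ and put $e=x+x'$. By Freudenthal's spectral theorem,
$x$ is a norm limit of vectors $u=\sum_i\alpha_i\pi_ie$, where
$0\le\alpha_i\le1$ and the $\pi_i$ are finitely many disjoint band
projections with sum $I$. By (\ref{e:inter}),
$$
|W_ku|+|W_k(e-u)|
=\sum_i\bigl(\alpha_i+(1-\alpha_i)\bigr)\theta_k(\pi_i)|W_ke|=|W_ke|\,.
$$
Passing to the limit, we see that $x\mapsto|W_kx|$ is additive on the
positive cone. It therefore extends to a positive operator $V$. For any
$x$, the vectors $W_kx^+$ and $W_kx^-$ are disjoint by (\ref{e:inter}), and
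so
$$
|Vx|=|W_kx|=V|x|\,.
$$
Thus $V$ is a lattice homomorphism with $\|Vx\|=\|W_kx\|$. It is
surjective, because each positive $y=W_kx$ equals $V|x|$. So $V$ is a
lattice isomorphism of distortion at most $1+c'\eps_k$, contrary to the
choice of $X_k$ and $Y_k$.
\end{proof}

\begin{corollary}
Let $E$, $F$ be Banach lattices and let $0\le\eps\le\eps_0$.
\begin{itemize}
\item[(a)] Let $m$, $n$ be even. If $\opoly{m}{E}$ and $\opoly{n}{F}$ are
isomorphic with distortion at most $1+\eps$ for the supremum norms, then
they are lattice isomorphic with distortion at most $1+\kappa\eps$ for the
regular norms.
\item[(b)] If $E$ and $F$ are isomorphic with $d$-distortion at most
$1+\eps$, then $E^*$ and $F^*$ are lattice isomorphic with distortion at
most $1+\kappa\eps$.
\end{itemize}
\end{corollary}

We make three remarks on the sharpness of Theorem~\ref{t:stable}.
\begin{itemize}
\item[(i)] The term $\kappa\eps$ cannot be replaced by $o(\eps)$. The
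distortion of a lattice isomorphism equals its $0$-distortion, and the
least distortion of a lattice isomorphism between $\ell_1^2$ and
$\ell_p^2$ is $2^{1-1/p}$, which tends to $1$ as $p\to1$.
\item[(ii)] We must have $\eps_0<1$. On $\ell_2$ and $L_2[0,1]$ we have
$\|x\|_0\le\|x\|\le\sqrt2\,\|x\|_0$, so a unitary map between them has
$0$-distortion at most $2$. We do not know the best value of $\eps_0$.
\item[(iii)] In contrast with Theorem~\ref{t:iso}, the result fails for
general Banach lattices. For $0<\lambda<1$, the AM-space
$\{x\in c:\lim x_j=\lambda x_1\}$ has a strong unit, so it is not lattice
isomorphic to $c_0$. Yet $x\mapsto x+\lambda x_1(0,1,1,\dots)$ maps $c_0$
onto it with $0$-distortion at most $(1+\lambda)^2$.
\end{itemize}

\subsection{An Amir--Cambern theorem for $(C(K),\|\cdot\|_d)$}

We now return to the setting of \cite{BRS}.

\begin{theorem}\label{t:CK}
There is an absolute constant $\lambda_0>1$ such that two compact Hausdorff
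spaces $K$ and $L$ are homeomorphic whenever $C(K)$ and $C(L)$ are
isomorphic with $d$-distortion less than $\lambda_0$.
\end{theorem}

\begin{proof}
Suppose not. Taking transposes, we find non-homeomorphic pairs $K_k$, $L_k$
and weak$^*$ continuous isomorphisms $T_k\colon\Meas{K_k}\to\Meas{L_k}$
such that $\|T_k\|$ and $\|T_k^{-1}\|$ tend to $1$ for the norms
$\|\cdot\|_0$. Let $X$ and $Y$ be the ultraproducts of these spaces of
measures along a free ultrafilter. They are AL-spaces, and $(T_k)$ induces
a $0$-isometry $T\colon X\to Y$.

The atoms of norm one in $X$ are the classes of sequences
$(\delta_{s_k})$. Such classes are clearly atoms. Conversely, let an atom
be represented by probability measures $\mu_k$, and let $m_k$ be the
largest mass that $\mu_k$ gives to a point. We can split $K_k$ into two
Borel sets, each of measure at least $\min\{\frac13,1-m_k\}$. If
$m_k\ge\frac13$, take a point and its complement. Otherwise, regularity and
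compactness give a finite partition into sets of measure less than
$\frac13$, which we group into two parts. It follows that $m_k\to1$ along
the ultrafilter, as required.

Add an isolated point $o$ to $K_k$ and to $L_k$, call the resulting spaces
$\tilde K_k$ and $\tilde L_k$, and put $\delta_o=0$. Then
$\|\delta_s-\delta_t\|_0=1$ for any two distinct points. Let $\Delta_X$
consist of $0$ and the atoms of norm one in $X$, and define $\Delta_Y$
likewise. A lattice isometry maps $\Delta_X$ onto $\Delta_Y$, and $S_e$
maps $\Delta_X$ onto $e-\Delta_X$. By Theorem~\ref{t:iso} and
Proposition~\ref{p:strict}, there are a sign $\sigma$ and points
$q_k\in\tilde L_k$ such that $T\Delta_X=\sigma(\Delta_Y-q)$, where $q$ is
the class of $(\delta_{q_k})$.

Hence we can choose $k$ such that $\|T_k^{-1}\|<\frac32$ and the sets
$$
\{T_k\delta_s:s\in\tilde K_k\}\,,\qquad
\{\sigma(\delta_r-\delta_{q_k}):r\in\tilde L_k\}
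$$
are at Hausdorff distance less than $\frac14$ for $\|\cdot\|_0$. In each of
these sets, distinct points are more than $\frac12$ apart. Therefore
$$
\bigl\{(s,r):\|T_k\delta_s-\sigma(\delta_r-\delta_{q_k})\|_0
\le\tfrac14\bigr\}
$$
is the graph of a bijection $\psi\colon\tilde K_k\to\tilde L_k$. The graph
is closed, since $T_k$ is weak$^*$ continuous and $\|\cdot\|_0$ is a dual
norm. So $\psi$ is a homeomorphism. Composing it with the map that
interchanges the isolated points $\psi(o)$ and $o$, we obtain a
homeomorphism of $K_k$ onto $L_k$. This is a contradiction.
\end{proof}

\end{document}
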